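\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Is}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\inn}[1]{#1_{\mathrm{in}}}
\newcommand{\out}[1]{#1_{\mathrm{out}}}
\newcommand{\clos}[1]{\overline{#1}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
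\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The least number of rotating solutions\\ of a planar system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the least number of $T$-periodic solutions that a planar flow can have in a bounded open set, once the trajectories starting on the boundary are prescribed. It is a local Nielsen number. It is attained for all rotation numbers at once, and by a smooth system if the given one is smooth. For flows, this replaces Gidoni's twist theorem by an optimal statement with no twist or degree assumption. On an annulus we compute the number from the boundary data, and decide exactly when the Poincaré--Birkhoff twist forces periodic solutions without area preservation.
\end{abstract}

\section{Introduction}

In this paper we find the exact number of periodic solutions of a planar system that are forced by the solutions starting on the boundary of a given region. The count is made for each number of rotations around the origin. It gives an optimal form of the twist theorem of Gidoni \cite{Gid} for systems with uniqueness of solutions.

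Results that deduce periodic solutions from rotation fall into two groups. The first descends from the Poincaré--Birkhoff Theorem, which requires area preservation; see \cite{FU} for Hamiltonian flows. In its non-conservative variants, that hypothesis gives way to one on curves inside the annulus, as in \cite{Bon} and in the theory of bend-twist maps \cite{Ding,PZ}.

The second group rests on topological degree and needs information only on the boundary; see \cite{CG} for a recent application. Developing \cite{GM}, Gidoni attached to an open set $U$ a degree $\D_i(U)$ for each number $i$ of rotations. His twist theorem \cite[Theorem~4.2]{Gid} concerns an annulus $\clos{\out U}\setminus\inn U$ and the Poincaré map $\phi_T$. Suppose that no integer belongs to both of the intervals spanned by the rotations on $\partial\inn U$ and on $\partial\out U$. Then each of the sets $\inn U,\out U$ on which Brouwer's degree of $\phi_T-\I$ differs from one contributes a periodic solution in the annulus. We know of no later improvement of this theorem. Its condition is only sufficient, it yields at most two solutions, and it does not use the injectivity of $\phi_T$.

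Our main result is Theorem~\ref{th:main}. Let $V$ be any bounded open set with no fixed point of $\phi_T$ on its boundary. We divide the fixed points in $V$ into classes, and let $N$ be the number of classes of non-zero index. Then
\[
\min_{\psi}\ \#\{x\in V:\psi_T(x)=x\}=N,
\]
where $\psi$ ranges over the flows having the same trajectories as $\phi$ from $\partial V$. When rotations are defined, a single flow attains the minimum for all rotation numbers. If $\phi$ comes from a smooth differential equation, so does the minimizer. Nothing is assumed on twist, on degrees, or on the topology and regularity of $V$. On an annulus, $\D_i(\out U)-\D_i(\inn U)$ is the sum of the indices of the classes with rotation $i$, so Gidoni's theorem for flows follows. Cancellation in this sum can hide arbitrarily many forced solutions (Example~\ref{ex}).

For an annulus between two Jordan curves, Theorem~\ref{th:formula} computes $N$ from the crossings of the boundary with its image. Theorem~\ref{th:twist} then settles the case of the Poincaré--Birkhoff twist. Solutions with an intermediate rotation number are forced if and only if the image of the outer curve reaches the inner disc and the image of the inner curve reaches the outer region. In that case there are at least two.

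The number $N$ is an instance of the local Nielsen number of Fadell and Husseini \cite{FH}, and the lower bound is a standard argument. For other uses of Nielsen theory in differential equations see \cite{Mat,And,Woj}. The new point is that the bound is attained. The converse theorem of \cite{FH} needs dimension at least three, and on surfaces the Nielsen number of a continuous map need not be attained \cite{Jia}. The closest earlier result is that of Jiang and Guo \cite{JG}, who realize the Nielsen number of a homeomorphism of a compact surface onto itself; see also \cite{Boy}. Here the region is not invariant and the boundary values cannot be moved. We reduce this situation to the invariant one by an induction on the number of holes. There we adapt their method, which is based on Thurston's classification.

Section~\ref{sec:def} introduces the classes. Section~\ref{sec:wecken} proves the realization theorem for homeomorphisms. Section~\ref{sec:flows} derives the results on flows and annuli. Section~\ref{sec:appl} gives an example, and discusses non-injective and area-preserving maps.

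\section{A Nielsen number for flows on open sets}\label{sec:def}

\subsection{Flows and rotation}

As in \cite{Gid}, we fix polar-like coordinates $\Psi(\theta,r)$. Thus $\Psi\colon\R\times[0,+\infty)\to\R^2$ is continuous, sends $\{r=0\}$ to the origin, and induces an orientation-preserving homeomorphism of $(\R/2\pi\Z)\times(0,+\infty)$ onto $\R^2\setminus\{0\}$. We put $B_r=\Psi(\R\times[0,r))$.

An \emph{evolution map} on $\Omega\subseteq\R^2$ is a continuous map $\phi\colon[0,T]\times\Omega\to\R^2$ with $\phi_0=\I$, the identity. We call it a \emph{flow} if $\Omega=\R^2$ and every $\phi_t$ is a homeomorphism. A locally Lipschitz system $\dot z=X(t,z)$ whose solutions from a given compact set exist on $[0,T]$ defines a flow, once $X$ is cut off away from those solutions.

Let $\Null$ be the set of points whose trajectory meets the origin. For $x\notin\Null$ we lift the trajectory to a path $(\theta(t),r(t))$ and set
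\[
G(x)=(G^\theta(x),G^r(x))=\bigl(\theta(T)-\theta(0),\,r(T)-r(0)\bigr),\qquad \rot x=\frac{G^\theta(x)}{2\pi}.
\]
Then $x$ is a fixed point of $\phi_T$ with rotation $i$ if and only if $G(x)=\nu_i:=(2\pi i,0)$.

Let $U$ be bounded and open, and let $\partial U$ contain neither fixed points nor points of $\Null$. Gidoni's degree $\D_i(U)$ is the Brouwer degree on $U$, at $\nu_i$, of any continuous extension of $G|_{\partial U}$. It vanishes unless $i$ belongs to the set $\Sigma(U)$ of integers in the convex hull of $\rot(\partial U)$. By \cite[Theorem~3.1]{Gid},
\begin{equation}\label{eq:gid}
\deg(\phi_T-\I,U,0)-\sum_i\D_i(U)=\begin{cases}1&\text{if }0\in U,\\0&\text{if }0\notin\clos U.\end{cases}
\end{equation}

\subsection{Surfaces and isotopies}

A \emph{surface} is a compact subset $S$ of the plane which is a $2$-manifold with boundary. We write $b(S)$ for the number of its boundary curves. The \emph{holes} of a connected surface are the closures of its bounded complementary components. Homotopies of paths keep the endpoints fixed.

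For a bounded open set $V$, let $\Is(V)$ be the group of homeomorphisms of $\R^2$ joined to $\I$ by an isotopy fixing every point outside $V$. A surface written in place of an open set stands for its interior.

We use freely the Schoenflies Theorem, uniqueness of collars, general position for curves, and the following standard facts \cite{Eps,FM}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A homeomorphism supported in a closed disc $D$ belongs to $\Is(D)$. Two homeomorphisms of an annulus having lifts that agree on the boundary are isotopic relative to the boundary.
\item\label{S2} Let $k_t$ be an isotopy of the plane starting at $\I$, and $E$ a finite union of disjoint closed discs. If a bounded open set $O$ contains every $k_t(E)$, then some isotopy in $\Is(O)$ starting at $\I$ agrees with $k_t$ on $E$ \cite{EK}.
\item\label{S3} A homeomorphism between smooth surfaces can be made a diffeomorphism by an arbitrarily small isotopy. The isotopy can be taken constant near the boundary if the map is already a diffeomorphism there. A homeomorphism can also be smoothed near one point by a local isotopy \cite{Hat}. The same holds for piecewise linear maps. Diffeomorphisms that are isotopic relative to the boundary are smoothly so.
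\end{enumerate}

We also need a simple criterion. Let $Y\subseteq S$ be connected surfaces. Then
\begin{equation}\label{eq:inj}
\text{no hole of $Y$ lies in $S$}\quad\Longrightarrow\quad \pi_1Y\to\pi_1S\text{ is injective and }b(Y)\le b(S).
\end{equation}
Indeed, each hole of $Y$ then contains a hole of $S$. If we remove from the plane one point outside $S$ in each hole of $Y$, the inclusion of $Y$ in what remains is a homotopy equivalence that factors through $S$.

\subsection{Classes of fixed points}

A pair $(h,V)$ is \emph{admissible} if $h$ is an orientation-preserving homeomorphism of $\R^2$, the set $V$ is bounded and open, and $h$ has no fixed point on $\partial V$.

\begin{defin}
Two fixed points $x,y\in V$ are \emph{equivalent in $V$} if there is a path $\gamma$ from $x$ to $y$ such that $\gamma$ and $h\gamma$ both lie in $V$ and are homotopic in $V$.
\end{defin}

Nearby fixed points are equivalent. Hence there are finitely many classes, they are compact, and a connected set of fixed points lies in one class. The index $\ind F$ of a class $F$ is the degree of $h-\I$ on an isolating neighbourhood, and $F$ is \emph{essential} if $\ind F\ne0$. We set
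\begin{align*}
N(h,V)&=\text{number of essential classes},\\
M(h,V)&=\min_{k\in\Is(V)}\#\{x\in V:hk(x)=x\}.
\end{align*}
Both numbers are additive over the components of $V$.

\begin{lemma}\label{lem:inv}
Let $(h,V)$ be admissible, and let $k_s$, $s\in[0,1]$, be an isotopy in $\Is(V)$ with $k_0=\I$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an index-preserving bijection between the essential classes of $h$ and those of $hk_1$.
\item Two points of $V$ fixed by every $hk_s$ are equivalent for $h$ if and only if they are equivalent for $hk_1$.
\item Let $h=\phi_T$ for a flow with $\Null\cap\clos V=\emptyset$. Then rotation is constant on each class. It is preserved by the bijection, if for $hk_1$ it is computed with the flow $\phi_tk_{t/T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=V\cap h(V)$ and $f_s=(hk_s)^{-1}$, so that $f_s(W)\subseteq V$. The set $Y=\{(s,x)\in[0,1]\times V:hk_s(x)=x\}$ is a compact subset of $[0,1]\times W$. Call two of its points related if they are joined by a path $(\sigma,\delta)$ in $[0,1]\times W$ such that $\gamma(u)=f_{\sigma(u)}(\delta(u))$ is homotopic to $\delta$ in $V$.

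This is an equivalence relation, and nearby points are related by a segment. So it splits $Y$ into finitely many compact parts. If both endpoints have the same coordinate $s$, then $\gamma$ is homotopic in $V$ to $f_s\delta$. Hence the non-empty slices of these parts are exactly the classes of $hk_s$. This gives (ii), and (i) follows from the homotopy invariance of the degree.

For (iii), the square $(t,u)\mapsto\phi_tk_{\sigma(u)t/T}(\gamma(u))$ avoids the origin. Its sides are $\gamma$, $\delta$ and the two closed trajectories. Since $\gamma$ and $\delta$ are homotopic in $V$ and $0\notin V$, the two trajectories wind equally.
\end{proof}

In particular $N(h,V)\le M(h,V)$. We say that $(h,V)$ is \emph{Wecken} if equality holds. A \emph{deformation} of $h$ is a map $k'hk$ with $k,k'\in\Is(V)$. It is conjugate to $hkk'$ by a homeomorphism preserving $V$, so it has the same $N$ and $M$ as $h$.

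An open set $V'\subseteq V$ is \emph{faithful} if it contains all the fixed points in $V$, and points equivalent in $V$ are equivalent in $V'$. Then $N(h,V')=N(h,V)$ and $M(h,V)\le M(h,V')$. So $(h,V)$ is Wecken whenever $(h,V')$ is.

For a surface $S$, we say that $(h,S)$ is \emph{in general position} if two conditions hold. The curves $\partial S$ and $h(\partial S)$ meet at finitely many points and cross at each. No $x\in\partial S$ has both $h(x)$ and $h^{-1}(x)$ on $\partial S$.

\begin{lemma}\label{lem:compact}
For every admissible $(h,V)$ there is a compact set $Z\subset V$ such that every surface $S\subset V$ with $Z\subset\inter S$ is faithful. Moreover, there is an arbitrarily small $k\in\Is(V)$ such that $hk$ has the same classes as $h$, both in $V$ and in $S$, and $(hk,S)$ is in general position.
\end{lemma}

\begin{proof}
Cover the fixed points by finitely many open balls $B$ centred at fixed points, with $B\cup h(B)$ inside a closed ball $B^*\subset V$. For each pair of equivalent centres choose a path and a homotopy showing the equivalence. Let $Z$ be the union of the balls $B^*$ and the images of these homotopies.

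For the last claim we may assume, after a conjugation, that $S$ is polygonal. Make $h$ piecewise linear and generic near $\partial S$, by a small isotopy supported away from $Z$. This creates no fixed point, and Lemma~\ref{lem:inv}(ii) applies.
\end{proof}

\section{A characterization of the least number of fixed points}\label{sec:wecken}

\begin{theorem}\label{th:wecken}
Every admissible pair $(h,V)$ is Wecken. More precisely, there are a surface $S\subset V$ and $k\in\Is(S)$ such that $hk$ has exactly $N(h,V)$ fixed points in $V$.
\end{theorem}

By Lemma~\ref{lem:compact} and additivity, it suffices to prove that $(h,S)$ is Wecken when $S$ is a connected surface. We argue by induction on $b(S)$. Removing a thin collar from $S$ and applying Lemma~\ref{lem:compact}, we may assume general position without changing $b(S)$. Then each of the sets
\[
\Gamma^+=S\cap h(\partial S),\qquad \Gamma^-=S\cap h^{-1}(\partial S)
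\]
is a finite union of disjoint Jordan curves and arcs with endpoints on $\partial S$. Replacing $h$ by $hk$, with $k\in\Is(S)$, keeps $\Gamma^+$ and replaces $\Gamma^-$ by $k^{-1}(\Gamma^-)$.

\subsection{Discs}

The removal of fixed points of index zero is classical, cf.~\cite{Sch,Sla}. We prove the version we need, which includes smoothing.

\begin{lemma}\label{lem:local}
Let $g$ be an orientation-preserving homeomorphism of $\C$ with $g(sz)=sg(z)$ for $s\ge0$. Suppose that $0$ is its only fixed point, with index $d$. Then $g$ can be changed in an arbitrarily small disc around $0$ into a homeomorphism which is a $C^\infty$ diffeomorphism near $0$, and whose fixed set is $\{0\}$ if $d\neq0$ and empty if $d=0$.
\end{lemma}

\begin{proof}
Call a continuous $2\pi$-periodic function $c=\xi+\mathrm i\eta$ \emph{good} if $\theta+\eta(\theta)$ is strictly increasing, $|\eta|<2\pi$, and $c$ never vanishes. We can write $g(e^{\rho+\mathrm i\theta})=e^{\rho+\mathrm i\theta+c(\theta)}$ with $c$ good, because the oscillation of $\eta$ is less than $2\pi$. Let $n$ be the winding number of $c$ around $0$.

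For small $\delta>0$ there is a path $c_t=\xi_t+\mathrm i\eta_t$ of good functions, Lipschitz in $t\in[0,1]$, from $c$ to $\log(1+\delta e^{\mathrm in\theta})$. First go linearly to a close mollification $c^*$ of $c$, and then to $\delta c^*$. Next follow $\delta$ times a fixed smooth homotopy of non-vanishing loops from $c^*$ to $e^{\mathrm in\theta}$. End with a linear segment.

Choose a function $t(\rho)\in[0,1]$ with small Lipschitz constant, equal to $0$ for $\rho\ge\rho_0$ and to $1$ near $-\infty$. The map
\[
(\theta,\rho)\mapsto\bigl(\theta+\eta_{t(\rho')}(\theta),\rho'\bigr),\qquad \rho'=\rho+\xi_{t(\rho)}(\theta),
\]
is a composition of two homeomorphisms of the cylinder. A fixed point would have $\rho'=\rho$ and $c_{t(\rho)}(\theta)=0$, so there is none. For $\rho_0$ very negative, we have changed $g$ in a small disc so that near the origin it equals $z+\delta|z|e^{\mathrm i(n+1)\theta}$, where $\theta=\arg z$. In particular $d=n+1$.

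In a smaller disc, replace $|z|$ by $\mu(|z|)$, where $\mu$ is smooth, positive on $(0,+\infty)$, and $|\mu'|\le2$. Take $\mu$ flat at $0$ if $d\ne0$, and constant near $0$ if $d=0$. The map $\mu(|z|)e^{\mathrm id\theta}$ is smooth, with Lipschitz constant at most $2+2|d|$. Having chosen $\delta<(2+2|d|)^{-1}$, we obtain the required homeomorphism.
\end{proof}

\begin{prop}\label{prop:disc}
If $S$ is a disc, every admissible pair $(h,S)$ is Wecken. The minimizer can be chosen to be a $C^\infty$ diffeomorphism near each of its fixed points in $S$.
\end{prop}

\begin{proof}
Assume general position. Identify $S$ with a round disc by an orientation-preserving chart in which $\Gamma^+$ consists of straight chords, or of one round circle. Replacing $h$ by some $hk$, we obtain the same for $\Gamma^-$. Then every component $Q$ of $S\cap h^{-1}(S)$ is convex, and so is $P=h(Q)$, which is a component of $S\cap h(S)$. There is no fixed point on $\partial Q\subseteq\partial S\cup h^{-1}(\partial S)$.

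If $Q$ contains a fixed point, choose $p\in\inter P\cap\inter Q$ and redefine $h$ on $Q$ by
\[
g(p+s(x-p))=p+s(h(x)-p),\qquad x\in\partial Q,\quad 0\le s\le1 .
\]
By \ref{S1} we have $g\in h\,\Is(S)$, and $p$ is the only fixed point of $g$ in $Q$. Points in different components are not equivalent. Applying Lemma~\ref{lem:local} at each $p$, we are left with one fixed point for each essential class.

Near these points the map is smooth in our chart. By \ref{S3}, we can transfer this to the standard smooth structure by conjugating with a homeomorphism $\sigma$ supported in small discs around them. Finally, $\sigma^{-1}g\sigma=g\,(g^{-1}\sigma^{-1}g)\,\sigma\in g\,\Is(S)$.
\end{proof}

\subsection{Reducing the number of holes}

Let $S$ be connected and $(h,S)$ in general position. Replace $h$ by $hk$, with $k\in\Is(S)$ chosen so that $\Gamma^+$ and $\Gamma^-$ are transverse and have the least possible number of crossings. We keep this choice for the rest of the section.

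\begin{lemma}\label{lem:tight}
Let $P$ and $Q$ be components of $S\cap h(S)$ and $S\cap h^{-1}(S)$. If $\widetilde P,\widetilde Q$ are components of their preimages in the universal cover $\widetilde S$, then $\widetilde P\cap\widetilde Q$ is empty or connected.
\end{lemma}

\begin{proof}
A lift of a curve of $\Gamma^+$ meets a lift of a curve of $\Gamma^-$ at most once. This is the bigon criterion \cite[\S1.2]{FM}. Otherwise an innermost bigon would embed in $S$, and pushing $\Gamma^-$ across it, together with any closed curves of $\Gamma^-$ inside it, would remove two crossings.

Every lifted curve separates $\widetilde S$. Join two points of $\widetilde P\cap\widetilde Q$ by a path in $\widetilde P$. If the path leaves $\widetilde Q$ through a lifted curve $\ell$, it must return through $\ell$. Replace the excursion by an arc of $\ell$. This arc stays in $\widetilde P$, since otherwise it would meet a lift of a curve of $\Gamma^+$ twice. After finitely many replacements the path lies in $\widetilde P\cap\widetilde Q$.
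\end{proof}

We would like to replace $S$ by $S\cap h^{-1}(S)$. This may split classes if a hole of $S$ is mapped into $S$ by $h$ or by $h^{-1}$, so such holes must be filled. Let $\HH$ be the family of holes $H$ of $S$ with $h(H)\subset\inter S$, and $\HH'$ the family of those with $h^{-1}(H)\subset\inter S$. Put
\[
E=\bigcup_{H\in\HH}H,\qquad E'=\bigcup_{H\in\HH'}h^{-1}(H),\qquad R=\bigl(S\cap h^{-1}(S)\bigr)\cup E\cup E'.
\]
The sets $E,E'$ are disjoint, contain no fixed points, and lie in $\inter R$. Thus $R$ is a surface, $(h,R)$ is admissible, and $h$ has the same fixed points in $R$ as in $S$. Moreover,
\begin{equation}\label{eq:incl}
R\setminus E\subseteq S,\qquad h(R\setminus E')\subseteq S .
\end{equation}

\begin{lemma}\label{lem:reduce}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each component of $R$ either has fewer boundary curves than $S$, or is a component $Q$ of $S\cap h^{-1}(S)$ such that the inclusions of $Q$ and $h(Q)$ in $S$ are homotopy equivalences.
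\item $N(h,R)\le N(h,S)$.
\item $M(h,S)\le M(h,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a component of $S\cap h^{-1}(S)$, let $P=h(Q)$, and let $R_Q$ be the component of $R$ containing $Q$. A hole of $Q$ contained in $S$ has its boundary in $\inter S$. So it is a hole of $h^{-1}(S)$, and therefore a component of $E'$. Likewise, a hole of $P$ contained in $S$ is a component of $h(E)$. Let $\widehat Q$ and $\widehat P$ be obtained by filling these holes. Then $\widehat Q\subseteq R_Q$ and $\widehat P\subseteq h(R_Q)$, and \eqref{eq:inj} applies to $\widehat Q$ and $\widehat P$.

(i) The surfaces $R_Q$ and $h(R_Q)$ arise from $\widehat Q$ and $\widehat P$ by filling further holes. Hence $b(R_Q)\le b(S)$. Equality forces $R_Q=\widehat Q\subseteq S$ and $h(R_Q)=\widehat P\subseteq S$. Then $R_Q$ contains no component of $E$ or $E'$, so $R_Q=Q$. The holes of $Q$, and those of $P$, correspond bijectively to the holes of $S$, which gives the homotopy equivalences.

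(ii) Let $x,y$ be equivalent in $S$ through a path $\gamma\subset Q$. The paths $\gamma$ and $h\gamma\subset P$ have lifts with the same endpoints. By Lemma~\ref{lem:tight}, both are homotopic in $S$ to a path $\gamma_0\subset\inter(P\cap Q)$. By \eqref{eq:inj}, $\gamma_0$ is homotopic to $\gamma$ in $\widehat Q$, and to $h\gamma$ in $\widehat P$. Therefore
\[
h^{-1}\gamma_0\simeq\gamma\simeq\gamma_0\quad\text{in }R,
\]
and the path $h^{-1}\gamma_0$ shows that $x,y$ are equivalent in $R$. So every class of $(h,R)$ is a union of classes of $(h,S)$, and (ii) follows.

(iii) Let $g=hk_1$ have finitely many fixed points in $R$, where $k_t$ is an isotopy in $\Is(R)$ starting at $\I$. We construct a deformation of $h$ in $S$ with no more fixed points. The first step is to make the isotopy keep $E$ away from $E'$.

If $H\in\HH\setminus\HH'$, then $g(H)\subset\inter h(R)$. This set misses $H$, because $h(R)\subseteq S\cup h(E')$. If $H\in\HH'\setminus\HH$, then in the same way $g^{-1}(H)\subset\inter R$ misses $H$. We can therefore enlarge the holes $H\in\HH\cup\HH'$ slightly to disjoint closed discs $H^+$ such that:
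\begin{itemize}
\item $H^+\subset\inter R$ for $H\in\HH$, and $H^+\subset\inter h(R)$ for $H\in\HH'$;
\item $g(H^+)\cap H^+=\emptyset$ if $H$ belongs to only one of the two families.
\end{itemize}

Choose points $e_H\in\inter H$ with $g(e_H)\ne e_{H'}$ for all $H\in\HH$, $H'\in\HH'$. This is possible also when $H=H'$, as $g$ has finitely many fixed points in $R$. By general position, we can perturb $k_t$, keeping $k_0$ and $k_1$, so that $k_t(e_H)\ne h^{-1}(e_{H'})$ for all $t$.

For each $H$, take an isotopy in $\Is(H^+)$ which maps $H$ into itself and shrinks it to a small disc around $e_H$. Let $\sigma_s$ be the product of these isotopies over $\HH$, and $\sigma'_s$ the product over $\HH'$. Put $\tau_s=h^{-1}\sigma'_sh$. Let $k'_t$ be the isotopy in $\Is(R)$ that first follows $\tau_s^{-1}\sigma_s$ and then $\tau_1^{-1}k_t\sigma_1$. If the discs are small enough, then
\begin{equation}\label{eq:avoid}
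k'_t(E)\cap E'=\emptyset\quad\text{for all }t .
\end{equation}
In the first part this holds because $\sigma_s(E)\cap\tau_s(E')\subseteq E\cap E'$. In the second it holds by the choice of the points $e_H$.

The map $g'=hk'_1=(\sigma'_1)^{-1}g\sigma_1$ is conjugate, by $\sigma_1'$, to $g\sigma_1(\sigma'_1)^{-1}$. The factor $\sigma_1(\sigma'_1)^{-1}$ is supported in discs $H^+$ that are disjoint from their images under $g$, so it does not change the fixed set of $g$. The conjugation moves fixed points only inside the discs $H^+$ with $H\in\HH\cap\HH'$, which lie in $R$. Hence $g'$ and $g$ have equally many fixed points in $R$.

By \eqref{eq:avoid} and \ref{S2}, some isotopy $u_t$ in $\Is(\inter R\setminus E')$ agrees with $k'_t$ on $E$. Then $v_t=u_t^{-1}k'_t$ is an isotopy in $\Is(\inter R\setminus E)$, and
\[
g'=(hu_1h^{-1})\,h\,v_1 .
\]
By \eqref{eq:incl}, both $hu_1h^{-1}$ and $v_1$ belong to $\Is(S)$. So $g'$ is a deformation of $h$ in $S$. It equals $h$ outside $R$, so all its fixed points in $S$ lie in $R$.
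\end{proof}

\subsection{The invariant case}

It remains to treat a component $Q$ of the second kind in Lemma~\ref{lem:reduce}(i), with $b(Q)=b(S)\ge2$. We may assume that $Q$ contains a fixed point.

\begin{lemma}\label{lem:core}
There are $g\in h\,\Is(Q)$ and a connected surface $K\subset\inter Q$, with $b(K)=b(Q)$ and $g(K)=K$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g$ is not the identity on any boundary curve of $K$;
\item $g$ has no fixed point in $Q\setminus K$;
\item for every $k\in\Is(K)$, the classes of $(gk,Q)$ are the ordinary Nielsen classes of the self-map $gk|_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=h(Q)$ and $J=P\cap Q\ne\emptyset$. The preimages of $P$ and $Q$ in $\widetilde S$ are connected. By Lemma~\ref{lem:tight} so is the preimage of $J$. Hence $J$ is a connected surface and $\pi_1J\to\pi_1S$ is onto. A disc in $S$ with boundary in $J$ lies in both $P$ and $Q$, since no hole of $P$ or $Q$ lies in $S$. So no hole of $J$ lies in $S$. By \eqref{eq:inj}, the inclusions of $J$ in $P$ and $Q$ are homotopy equivalences.

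Consequently, each of $P$ and $Q$ is obtained from $J$ by attaching discs along single arcs of $\partial J$, or annuli along whole boundary curves. The parts attached for $P$ and for $Q$ are disjoint outside $J$. Let $K$ be $J$ minus a collar. Identifying each attached part with the region below a graph, we obtain coordinates $(u,r)$, $u\in\partial K$, in which
\[
Q=K\cup\{0\le r\le q(u)\},\qquad P=K\cup\{0\le r\le p(u)\}.
\]
Here $p,q$ are continuous, $\min\{p,q\}=1$, and $r=0$ on $\partial K$.

There is a homeomorphism $\beta$ of $\partial K$ with $h(u,q(u))=(\beta u,p(\beta u))$. As $h$ has no fixed point on $\partial Q$,
\begin{equation}\label{eq:pq}
\beta u=u\quad\Longrightarrow\quad p(u)\ne q(u).
\end{equation}
If $\beta$ is the identity on a boundary curve, then by \eqref{eq:pq} a whole annulus is attached there. Twisting its coordinates slightly, we arrange that $\beta$ is not the identity on that curve.

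By uniqueness of collars, some $g\in h\,\Is(Q)$ satisfies
\[
g(u,s\,q(u))=(\beta u,\,s\,p(\beta u)),\qquad 0\le s\le1 .
\]
Then $g(K)=K$, (i) holds, and (ii) follows from \eqref{eq:pq}. The retraction $(u,r)\mapsto u$ onto $K$ commutes with $gk$, which gives (iii).
\end{proof}

Steps 1 and 2 of the next proof adapt the standard form of \cite{JG}.

\begin{lemma}\label{lem:conn}
There is $k\in\Is(K)$ such that every class $F$ of $(gk,Q)$ is connected, and some component of $\R^2\setminus F$ contains two components of $\R^2\setminus K$.
\end{lemma}

\begin{proof}
We modify $g$ several times by elements of $\Is(K)$, keeping its name. The Nielsen classes of $g|_K$ are the projections of the fixed sets of its lifts to the universal cover.

\emph{Step 1: annuli.} Suppose that $g$ preserves an annulus $(\R/\Z)\times[0,1]$ in $K$. Being a homeomorphism of the plane, it preserves each boundary curve. Let $\beta_0,\beta_1\colon\R\to\R$ be the boundary values of a lift. The range of $\beta_j-\I$ is an interval of length less than one. Choose $\omega_j$ in this interval, and take it to be an integer if possible.

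Let $\beta_r$, $r\in[0,1]$, go linearly from $\beta_0$ to $\I+\omega_0$, then to $\I+\omega_1$, then to $\beta_1$. By \ref{S1}, we may replace $g$ on the annulus by $(\theta,r)\mapsto(\beta_r(\theta),r)$. We then call $g$ \emph{layered} there.

Let $i\in\Z$. In the first stage, $\beta_r(\theta)=\theta+i$ is possible only if $\omega_0=i$. It then holds exactly at the end of the stage and above the solutions of $\beta_0(\theta)=\theta+i$. The third stage is similar. Hence the fixed set of each lift is empty or connected: it is a horizontal line or band, with vertical segments attached over the fixed points on the boundary. A lift that is the identity on both boundary lines is the identity.

\emph{Step 2: connected classes.} If $b(K)=2$, choose coordinates on $K$ in which neither end of $\{0\}\times[0,1]$ is fixed, and make $g$ layered. Its classes are then connected.

If $b(K)\ge3$, we use Thurston's classification \cite{Thu,FLP}. After an isotopy relative to $\partial K$, the surface $K$ is divided into \emph{pieces} of negative Euler characteristic and annuli, with the following properties. Each annulus joins two pieces or is a collar of a curve of $\partial K$, and each boundary curve of a piece lies on an annulus. The map $g$ permutes the pieces and the annuli. On an invariant piece, it is either pseudo-Anosov or an isometry of a hyperbolic metric with geodesic boundary.

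Make $g$ layered on every invariant annulus. Whenever $g$ is the identity on two pieces and on an annulus joining them, merge the three into one piece.

Let $\tilde g$ be a lift with a fixed point. The lifted pieces and the lifted annuli, which we call strips, are the vertices of a tree. Those preserved by $\tilde g$ form a subtree. An \emph{anchor} of an invariant lifted piece is an interior fixed point or an invariant boundary line. We claim that $\tilde g$ is the identity on any lifted piece with two anchors.

An isometry fixes the shortest geodesic between the anchors, so it is the identity, because it preserves orientation. In the pseudo-Anosov case two anchors cannot occur. Indeed, after each boundary line is collapsed to a point, the two transverse measures define pseudo-distances whose sum is a distance. The map $\tilde g$ multiplies them by $\lambda$ and $\lambda^{-1}$, with $\lambda>1$, so it fixes at most one point.

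If $\tilde g$ is the identity on no lifted piece, its fixed set is therefore one point, or lies in one strip. Suppose that it is the identity on a lifted piece. The pieces on the far side of the adjacent strips are not pointwise fixed, because of the merging, so they have no second anchor. The fixed set thus consists of that piece and the fixed sets of the adjacent strips. By Step 1, it is connected in all cases.

So each class $F$ is connected. It is a point, or lies in one annulus, or lies in one pointwise fixed piece together with its adjacent annuli. If $F$ lies in a connected subsurface of $K$ with fewer than $b(K)$ boundary curves, the second claim of the lemma follows by the pigeonhole principle. By additivity of the Euler characteristic, only two cases remain: $b(K)=2$, or there is a single piece and $g$ is the identity on it.

\emph{Step 3: a cut.} In these two cases, Lemma~\ref{lem:core}(i) provides an arc $\alpha\subset K$ that is vertical in the annuli and joins non-fixed points of two different boundary curves. Thicken it to a thin rectangle, ruled by arcs with the same properties, and let $O$ be its interior. Take $k'\in\Is(O)$ moving every point of $O$ along its ruling arc.

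If $gk'(x)=x$ with $x\in O$, then $g^{-1}(x)=k'(x)$ is a different point on the ruling arc of $x$. This is impossible: $g$ fixes the piece, if there is one, and preserves each horizontal circle, which meets that arc at most once. Hence the fixed points of $gk'$ are those of $g$ outside $O$. By Lemma~\ref{lem:inv}(ii), its classes are the sets $F\setminus O$.

These sets are still connected. The piece is cut along a band joining two different boundary curves, each fixed circle or band loses one open vertical sector, and the segments reaching $\partial K$ are untouched. Finally they miss $\alpha$, which joins two components of $\R^2\setminus K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wecken}]
The case $b(S)=1$ is Proposition~\ref{prop:disc}. Let $b=b(S)\ge2$, and assume the result for connected surfaces with fewer boundary curves. If every component of $R$ gives a Wecken pair, then Lemma~\ref{lem:reduce} yields
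\[
M(h,S)\le M(h,R)=N(h,R)\le N(h,S),
\]
as required. By induction, only a component $Q$ of the second kind needs an argument. Let $gk$ be given by Lemmata~\ref{lem:core} and~\ref{lem:conn}.

For each class $F$, let $\widehat F$ be the union of $F$ and the components of $\R^2\setminus F$ contained in $K$. It is a continuum in $K$ with at most $b-1$ complementary components. Since the classes are disjoint continua, any two of the sets $\widehat F$ are disjoint or nested.

On the sphere, each complementary component of a continuum is an open disc, and can be exhausted by closed discs. So the maximal sets $\widehat F$ have disjoint neighbourhoods in $\inter Q$ which are connected surfaces with at most $b-1$ boundary curves. Their union is faithful, because every class is connected. By induction $(gk,Q)$ is Wecken, and hence so is $(h,Q)$.
\end{proof}

\section{Sharp fixed-point theorems for planar systems with rotational or twist properties}\label{sec:flows}

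Let $\phi$ be a flow with $(\phi_T,V)$ admissible, and put $N=N(\phi_T,V)$. If $\Null\cap\clos V=\emptyset$, let $N_i$ be the number of essential classes with rotation $i$, so that $N=\sum_iN_i$. We say that $\psi$ has the \emph{same boundary trajectories} as $\phi$ if $\psi=\phi$ on $[0,T]\times\partial V$.

\begin{theorem}\label{th:main}
Let $V\subset\R^2$ be bounded and open, and let $\phi$ be a flow such that $\phi_T$ has no fixed point on $\partial V$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every flow $\psi$ with the same boundary trajectories, $\psi_T$ has at least $N$ fixed points in $V$. If $\Null\cap\clos V=\emptyset$, at least $N_i$ of them have rotation $i$, for every $i\in\Z$.
\item There is such a flow for which $\psi_T$ has exactly $N$ fixed points in $V$. If $\Null\cap\clos V=\emptyset$, exactly $N_i$ of them have rotation $i$, for every $i\in\Z$.
\item If $\phi$ is generated by a $T$-periodic $C^\infty$ system $\dot z=X(t,z)$, the flow in \textup{(b)} can be generated by a $T$-periodic $C^\infty$ system $\dot z=X(t,z)+Y(t,z)$. Over one period, $Y$ has compact support in $\{(t,\phi_t(x)):0<t<T,\ x\in V\}$.
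\end{enumerate}
\end{theorem}

\begin{proof}
Write $h=\phi_T$.

(a) The isotopy $\phi_t^{-1}\psi_t$ fixes $\partial V$ pointwise, so it preserves $V$. Redefining it as the identity outside $V$, we obtain an isotopy in $\Is(V)$. Now apply Lemma~\ref{lem:inv}.

(b) Take $S$ and $k$ from Theorem~\ref{th:wecken}, and an isotopy $k_t$, $t\in[0,T]$, from $\I$ to $k$ in $\Is(S)$. Set $\psi_t=\phi_tk_t$. Since the total is $N$, all the bounds in (a) are equalities.

(c) The fixed points of $hk$ in $V$ are isolated and have non-zero index. Applying Proposition~\ref{prop:disc} to a small disc around each, we may assume that $hk$, and so $k$, is a diffeomorphism near them.

Choose a smooth surface $S_1\subset V$ with $S\subset\inter S_1$. By \ref{S3}, a small isotopy turns $k$ into a diffeomorphism, without changing it near those points or near $\partial S_1$. For a small enough isotopy the fixed points of $hk$ stay the same. Again by \ref{S3}, we can take $k_t$ smooth, compactly supported in $V$, and constant for $t$ near $0$ and near $T$. Then $\psi_t=\phi_tk_t$ is generated by $X+Y$, where
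\[
Y(t,\psi_t(x))=D\phi_t(k_t(x))\,\partial_tk_t(x),
\]
and $Y$ extends smoothly and periodically in time.
\end{proof}

We now consider a generalized annulus $A=\clos{\out U}\setminus\inn U$, where $\inn U,\out U$ are bounded open sets with $0\in\inn U\subset\clos{\inn U}\subset\out U$. We put $V=\out U\setminus\clos{\inn U}$ and $h=\phi_T$. For the rest of the section we assume that
\begin{equation}\label{eq:standing}
\text{$\partial\inn U\cup\partial\out U$ contains no fixed point of $h$ and no point of $\Null$.}
\end{equation}
For a flow, $\Null$ is the path $t\mapsto\phi_t^{-1}(0)$, which starts at the origin. So $\Null\subset\inn U$, and rotation is defined on all of $A$.

\begin{corol}\label{cor:gid}
For every $i\in\Z$,
\begin{equation}\label{eq:sum}
\sum_{\rot F=i}\ind F=\D_i(\out U)-\D_i(\inn U).
\end{equation}
In particular, suppose that $\Sigma(\inn U)\cap\Sigma(\out U)=\emptyset$, and that $\deg(h-\I,U,0)\ne1$ for $U=\inn U$ or $U=\out U$. Then $N_i\ge1$ for some $i\in\Sigma(U)$.
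\end{corol}

\begin{proof}
Apply \eqref{eq:gid} to a small neighbourhood $O$ of a class $F$ with rotation $i$. This gives
\begin{equation}\label{eq:index}
\ind F=\deg(G,O,\nu_i).
\end{equation}
The sum in \eqref{eq:sum} is therefore $\deg(G,V,\nu_i)$, which equals the right-hand side by additivity. Under the further assumptions, \eqref{eq:gid} gives $i\in\Sigma(U)$ with $\D_i(U)\ne0$, while $\D_i$ vanishes on the other set.
\end{proof}

The second statement is Gidoni's twist theorem for flows. We next compute the individual terms of \eqref{eq:sum} when $\inn U=B_{r_1}$ and $\out U=B_{r_2}$. Every annulus between two Jordan curves around the origin has this form, for a suitable $\Psi$. Denote the two curves by $\inn C$ and $\out C$.

Suppose that $\partial A$ and $h(\partial A)$ meet at finitely many points and cross at each. Let $\mathcal X$ be the set of $x\in\partial A$ such that $x$ and $h(x)$ lie on the same boundary curve. Orient $\partial A$ as the boundary of $A$. Set $\epsilon(x)=1$ if $G^r$ passes from negative to positive at $x$ along $\partial A$, and $\epsilon(x)=-1$ otherwise. For each component $P$ of $A\cap h(A)$, put
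\[
d(P,i)=\sum_{\substack{x\in\mathcal X,\ h(x)\in P\\ \rot x>i}}\epsilon(x).
\]
Since $h(A)$ is the region between $h(\inn C)$ and $h(\out C)$, these numbers are read off the boundary trajectories.

\begin{theorem}\label{th:formula}
In this situation, $N_i$ is the number of components $P$ of $A\cap h(A)$ with $d(P,i)\ne0$.
\end{theorem}

\begin{proof}
Let $\gamma$ be a path in $V\cap h^{-1}(V)$ between two fixed points. The square $(t,u)\mapsto\phi_t(\gamma(u))$ shows that the loop formed by $\gamma$ and $h\gamma$ has winding number zero exactly when the two rotations agree. This is also the condition for the loop to be contractible in $V$. So the classes are the non-empty sets of fixed points with a given rotation $i$ in a given component $Q=h^{-1}(P)$.

By \eqref{eq:index}, the index of such a set is the winding number of $G-\nu_i$ along $\partial Q$. We compute it by counting the crossings of $G$ with the half-line $\{(s,0):s>2\pi i\}$. At a point of $\partial Q$, either $x$ or $h(x)$ lies on $\partial A$. Hence $G^r$ vanishes on $\partial Q$ exactly at the points of $\mathcal X\cap Q$.

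At such a point, $\partial Q$ consists of an arc of $\partial A$ and an arc of $h^{-1}(\partial A)$. If the point is on $\inn C$, then $G^r$ is positive on the first arc and negative on the second. On $\out C$ the signs are reversed. So $G^r$ changes sign along $\partial Q$, in the same direction as along $\partial A$. The winding number is therefore $d(P,i)$.
\end{proof}

Call an arc in $A$ \emph{spanning} if it joins $\inn C$ to $\out C$ and meets $\partial A$ only at its endpoints.

\begin{theorem}\label{th:twist}
Let $A=\clos{B_{r_2}}\setminus B_{r_1}$ satisfy \eqref{eq:standing}. Suppose that, for some $n\in\Z$, we have $\rot<n$ on one boundary curve and $\rot>n$ on the other. If
\begin{equation}\label{eq:cross}
h(\out C)\cap\clos{B_{r_1}}\ne\emptyset\qquad\text{and}\qquad h(\inn C)\not\subset B_{r_2},
\end{equation}
then $N_n\ge2$. Otherwise $N_n=0$, and some flow with the same boundary trajectories has no fixed point in $A$ with rotation $n$.

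In the situation of Theorem~\ref{th:formula}, $N_n$ is the number of components of $A\cap h^{-1}(A)$ whose boundary contains two spanning arcs, one mapped by $h$ into $\inn C$ and the other into $\out C$.
\end{theorem}

\begin{proof}
We begin with the last claim. Let $C$ be the curve on which $\rot>n$. Then $d(h(Q),n)$ is the signed count of the zeros of $G^r$ on $\partial Q\cap C$.

If $\partial Q$ contains no spanning arc, each curve of $\partial Q$ meets at most one of $\inn C,\out C$. The count is then zero, as the sign changes along a closed curve cancel. Otherwise $Q$ is a disc with exactly two spanning sides. We are then counting the sign changes of $G^r$ on a path from one of these sides to the other. Inside a spanning side, $G^r$ is negative if the side is mapped into $\inn C$, and positive if it is mapped into $\out C$. So the count is $\pm1$ if the sides go to different curves, and $0$ otherwise.

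Suppose that \eqref{eq:cross} fails. This failure and the twist condition persist under small perturbations. By Lemma~\ref{lem:compact}, we may shrink $A$ slightly and assume general position without changing $N_n$. The endpoints of two spanning arcs as in the statement would give \eqref{eq:cross}. Hence $N_n=0$, and Theorem~\ref{th:main} provides the flow.

Suppose that \eqref{eq:cross} holds. The disc $h^{-1}(\clos{B_{r_1}})$ meets $\out C$ and contains the point $h^{-1}(0)\in B_{r_1}$. So it contains a spanning arc $\zeta^-$. Similarly, the unbounded arcwise connected set $h^{-1}(\R^2\setminus B_{r_2})$ contains a spanning arc $\zeta^+$. These arcs are disjoint and divide $A$ into two rectangles.

We conclude as for bend-twist maps \cite{Ding,PZ}. Off the endpoints we have $\pm G^r>0$ on $\zeta^\pm$, while $G^\theta-2\pi n$ has opposite signs on $\inn C$ and $\out C$. So $G$ has degree $\pm1$ at $\nu_n$ on each rectangle. No class meets both rectangles, because $V\cap h^{-1}(V)$ misses $\zeta^\pm$. By \eqref{eq:index}, each contains an essential class with rotation $n$.
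\end{proof}

\section{Applications and examples}\label{sec:appl}

\subsection{Many solutions with all degrees $\D_i$ equal to zero}

\begin{example}\label{ex}
Use clockwise polar coordinates, and let $A=\{1\le r\le2\}$. Fix integers $\ell,m\ge1$ and a constant $c>0$, and put $\omega(r)=2\pi\bigl(\ell(r-1)-\frac12\bigr)$. Let $\lambda$ be smooth and $T/2$-periodic, vanishing near $0$, with integral one over $[0,T/2]$. Consider the system
\[
(\dot\theta,\dot r)=\begin{cases}\bigl(\lambda(t)\omega(r),\,0\bigr)&\text{for }0\le t\le T/2,\\[1mm] \bigl(0,\,\lambda(t)\,c\,r\sin m\theta\bigr)&\text{for }T/2\le t\le T,\end{cases}
\]
cut off near the origin and at infinity, away from the trajectories of $A$. On $A$, its Poincaré map is
\[
(\theta,r)\mapsto\bigl(\Theta,\,re^{c\sin m\Theta}\bigr),\qquad \Theta=\theta+\omega(r).
\]
The rotation is $-\frac12$ on $\inn C$ and $\ell-\frac12$ on $\out C$. So every $\D_i$ vanishes on both discs, both Brouwer degrees equal one, and \cite[Theorem~4.2]{Gid} gives nothing. The system itself has $2m$ periodic solutions starting in $A$ for each rotation number $n=0,\dots,\ell-1$, and no others. Condition \eqref{eq:cross} holds exactly when $c\ge\log2$.

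If $c>\log2$, the set $A\cap h^{-1}(A)$ has $2m$ components, one for each interval of $\Theta$ modulo $2\pi$ on which $|c\sin m\Theta|\le\log2$. All are of the kind counted in Theorem~\ref{th:twist}. Hence \emph{every} flow with these boundary trajectories has at least $2m\ell$ periodic solutions starting in $A$.

If $c<\log2$, then $N=0$. By Theorem~\ref{th:main}, a smooth system with the same boundary trajectories has no $T$-periodic solution starting in $A$.
\end{example}

\subsection{Evolution maps that are not injective}

The theory in \cite{Gid} also covers evolution maps that are not flows. For these, and one rotation number at a time, the degree already gives the exact answer.

\begin{prop}
Let $V$ be bounded and open, and let $\phi$ be an evolution map on $\clos V$ that avoids the origin, with $\nu_i\notin G(\partial V)$. Among the evolution maps on $\clos V$ that avoid the origin and have the same boundary trajectories, the least number of fixed points with rotation $i$ is the number of components $O$ of $V$ with $\deg(G,O,\nu_i)\ne0$.
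\end{prop}

\begin{proof}
The lower bound holds because these degrees depend only on the boundary values. For the converse, let $\widehat G$ be the displacement in the coordinates $(\theta,\log r)$. Its second component has the sign of $G^r$, so it has the same degrees at $\nu_i$.

Finitely many components of $V$ contain solutions of $\widehat G=\nu_i$. In each, enclose the solutions in a connected surface. By Hopf's extension theorem, we can change $\widehat G$ inside that surface so that exactly one solution remains if the degree is non-zero, and none otherwise. Call the new map $\widehat G'$. It suffices to add $\frac tT(\widehat G'-\widehat G)$ to the lifted trajectories, in the coordinates $(\theta,\log r)$.
\end{proof}

Thus the solutions in Example~\ref{ex} are forced precisely by the injectivity of the flow.

\subsection{Area-preserving flows}

An isolated fixed point of an area- and orientation-preserving homeomorphism has index at most one \cite{PS}. If $\phi_T$ preserves area, it therefore has at least
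\[
\sum_{F\text{ essential}}\max\{1,\ind F\}
\]
fixed points in $V$. This refines \cite[Corollary~4.3]{Gid} class by class. The bound is not always the least number among area-preserving flows: on an invariant annulus with twist we have $N=0$, while the Poincaré--Birkhoff Theorem gives two fixed points. We do not determine the least number within that smaller family of flows.

\end{document}
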